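\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\su}{\mathsf{u}}

\title{A short proof of the topological recursion\\ for the arbitrary-$\beta$ two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
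\maketitle

\begin{abstract}
Berg\`ere, Eynard, Marchal and Prats-Ferrer found that the large $\beta$ expansion of the $\beta$ two-matrix model obeys a recursion with residues at Bethe roots and a matrix-valued kernel. We give a short, self-contained proof. The operator to be inverted is the derivative of the leading loop equation. Its inversion therefore reduces to that of the Jacobian of the Bethe equations, together with a dimension count. The kernel is the generating series of the inverse, and no compatibility condition has to be checked.
\end{abstract}

\tableofcontents

\section{Introduction: the two-matrix model at arbitrary $\beta$}

Loop equations are among the most widely applicable tools of random matrix theory. For hermitian matrices they can be solved order by order in the inverse of the size \cite{ACKM}, and the solution is organized by the topological recursion \cite{EO}. This includes the two-matrix model \cite{CEO}, whose spectral curve has arbitrary degree. The one-matrix model with an arbitrary power $2\beta$ of the Vandermonde determinant was treated in \cite{CE,EM,CEM}. In \cite{EM} the spectral curve is a Schr\"odinger operator, residues are taken at Bethe roots, and the recursion kernel solves a scalar differential equation.

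Berg\`ere, Eynard, Marchal and Prats-Ferrer \cite{BEMP} extended this picture to two matrices. Their kernel is a matrix. It has to solve a differential system and yet be analytic at the Bethe roots, where the system is singular. Its existence is the hard part of their result. In Appendices B and C of \cite{BEMP}, the system is expanded around each root and the lowest orders are assembled into a block linear system. A separate computation shows that the remaining equations are compatible with it, and further recursions give the higher Taylor coefficients. We know of no other proof. A related recursion for $\mathcal W$-algebra Ward identities, with scalar kernels, is studied in \cite{BelE}.

Here we proceed in the opposite order. We first invert the operator that occurs in the loop equations, on rational functions, and then read the kernel off the inverse. One identity, \eqref{key}, drives the argument: its zeros are the solutions of the Bethe equations, and its derivative is the only non-local step of the inversion. The two appendices just mentioned are replaced by Lemma \ref{lem} and a few lines of duality.

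The statement is due to \cite{BEMP}. So are the integrations by parts of Section \ref{secloop}, the matrix $B$, the derivation of the quantum curve and the contour identity \eqref{contour}. We rederive all of these. The link between the kernel and the linearized Bethe equations appears for one matrix in \cite{EM}, and the Jacobian $J$ below occurs in \cite[App.~E]{BEMP}, in a computation of $W_1^{(1)}$. Lowering poles modulo the image of an operator is the classical Ostrogradsky--Hermite reduction; see \cite{BCLS} for its general form and for similar dimension counts. What we add is the way these ingredients are combined in Section \ref{secrec}.

\subsection{The model and the angular integral}

Let $V_1,V_2$ be polynomials. Let $d=\deg V_2'\ge1$, and let $\tilde t$ be the leading coefficient of $V_2'$. For a temperature $T\neq0$ we set
\[
h=\frac TN,\qquad g_s^2=\frac{h^2}{\beta},\qquad \hbar=h-\frac h\beta=h-\frac{g_s^2}{h}.
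\]
With $X=\mathrm{diag}(x_1,\dots,x_N)$ and $Y=\mathrm{diag}(y_1,\dots,y_N)$, expectation values are
\[
\langle F\rangle=\frac1Z\int F\,I_\beta\,\rho\;dX\,dY,\qquad
\rho=\Delta(X)^{2\beta}\Delta(Y)^{2\beta}\,\mathrm{e}^{-\frac\beta h\tr(V_1(X)+V_2(Y))},
\]
normalized by $\langle1\rangle=1$. The angular integral $I_\beta(X,Y)$ is defined in \cite{Angular,BEMP} through functions $M_{ij}(X,Y)$. Of their defining properties we use only $\sum_jM_{ij}=I_\beta$ and the Dunkl equations
\begin{equation}\label{dunkl}
\begin{aligned}
\partial_{x_i}M_{ij}+\beta\sum_{k\ne i}\frac{M_{ij}-M_{kj}}{x_i-x_k}&=\frac\beta h\,y_jM_{ij},\\
\partial_{y_j}M_{ij}+\beta\sum_{k\ne j}\frac{M_{ij}-M_{ik}}{y_j-y_k}&=\frac\beta h\,x_iM_{ij}.
\end{aligned}
\end{equation}
As in \cite{BEMP}, the integral may be convergent or formal, provided integration by parts produces no boundary terms.

\subsection{Correlation functions}

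Put $m_{ij}=M_{ij}/I_\beta$ and $Q_j=\frac{V_2'(y)-V_2'(y_j)}{y-y_j}$. The basic observables, read as series in $1/x$, are
\[
\sW(x)=h\sum_i\frac1{x-x_i},\qquad
\su(x,y)=h\sum_{i,j}\frac{m_{ij}Q_j}{x-x_i},\qquad
\sU=x-V_2'(y)+\su .
\]
Let $\cP\simeq\CC^d$ be the space of polynomials in $y$ of degree less than $d$, with basis $1,y,\dots,y^{d-1}$. For $a\in\cP$, let $\ell(a)$ be the coefficient of $y^{d-1}$ divided by $\tilde t$. Then $\su$ takes values in $\cP$, and $\ell(\su)=\sW$. For $\xi=\{\xi_1,\dots,\xi_n\}$ we define the rescaled cumulants
\begin{align*}
U_n(x,y;\xi)&=g_s^{-2n}\langle\sU(x,y),\sW(\xi_1),\dots,\sW(\xi_n)\rangle_c,\\
W_{n+1}(x,\xi)&=g_s^{-2n}\langle\sW(x),\sW(\xi_1),\dots,\sW(\xi_n)\rangle_c .
\end{align*}

\section{Summary of the main results}

We consider $\beta\to\infty$ at fixed $N$ and $T$, under the assumptions of \cite[\S4.4, \S6, \S7.3]{BEMP}.

\begin{itemize}
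\item[(H1)] \emph{Topological expansion.} Coefficient by coefficient, there are formal or asymptotic expansions $U_n=\sum_{g\ge0}g_s^{2g}U_n^{(g)}$ and $W_n=\sum_{g\ge0}g_s^{2g}W_n^{(g)}$.
\item[(H2)] \emph{Bethe ansatz.} We have $W_1^{(0)}=h\psi'/\psi$, where $\psi(x)=\prod_{i=1}^N(x-s_i)$ has distinct roots. Each $U_n^{(g)}$ is rational in $x$ and the $\xi_a$, with finite poles only where one of these variables equals some $s_i$.
\end{itemize}
The coefficients $U_n^{(g)}$ and $W_n^{(g)}$ are normalized exactly as in \cite{BEMP}. For $(g,n)\ne(0,0)$, the function $U_n^{(g)}$ is $\cP$-valued and $O(1/x)$, and $W_{n+1}^{(g)}=\ell(U_n^{(g)})$.

Let $S=\mathrm{diag}(s_1,\dots,s_N)$ and $e=(1,\dots,1)^t$. Define
\begin{gather*}
B_{ii}=V_1'(s_i)-\sum_{j\ne i}\frac h{s_i-s_j},\qquad B_{ij}=-\frac h{s_i-s_j}\quad(i\ne j),\\
b(s)=(V_2'(B)-S)e,\qquad J=\Big(\frac{\partial b_i}{\partial s_j}\Big)_{i,j=1}^N .
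\end{gather*}
On $\cP$-valued functions of $x$, define the operator $L$ and the $d\times d$ matrix $\cD(x)$ by
\begin{equation}\label{defL}
Lf=\big(y-V_1'(x)+W_1^{(0)}(x)+h\partial_x\big)f+\ell(f)\,U_0^{(0)}=\big(h\partial_x+\cD(x)\big)f .
\end{equation}
The terms in $y^d$ cancel, so $Lf$ is again $\cP$-valued. Finally, set
\begin{equation}\label{defRec}
\begin{aligned}
\Rec_n^{(g)}={}&U_{n+1}^{(g-1)}(x,y;x,\xi)-\frac1h\,\partial_xU_n^{(g-1)}(x,y;\xi)
+\sum_{a=1}^n\frac{U_{n-1}^{(g)}(x,y;\xi\setminus\xi_a)}{(x-\xi_a)^2}\\
&+\sideset{}{'}\sum_{0\le k\le g,\ I\subset\xi}W_{|I|+1}^{(g-k)}(x,I)\,U_{n-|I|}^{(k)}(x,y;\xi\setminus I).
\end{aligned}
\end{equation}
Here $U_n^{(-1)}=0$, and the prime excludes the two terms containing $W_1^{(0)}$ or $U_0^{(0)}$. A term in $y^d$ occurs only for $(g,n)=(0,1)$. It is regular at the $s_i$ and we drop it. Note that \eqref{defRec} involves only correlators with a smaller value of $2g+n$.

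\begin{theorem}\label{main}
\begin{enumerate}
\item For all $N$ and $\beta$, the correlators obey the loop equations \eqref{loop}.
\item Under {\rm(H1)} and {\rm(H2)}, $\psi$ solves the quantum spectral curve \eqref{curve}, its roots solve the Bethe equations \eqref{bethe}, and $U_0^{(0)}$ is given by \eqref{U00}.
\item Assume also $\det J\ne0$. For $x_0\notin\{s_1,\dots,s_N\}$ there are $d\times d$ matrices $A_j(x_0)$ and a $d\times d$ kernel $K(x_0,x)$, analytic at every $x=s_i$, such that
\begin{equation}\label{ode}
\big(\cD^t(x)-h\partial_x\big)K(x_0,x)=G(x_0,x):=\frac{\Id}{x_0-x}+\sum_{j=1}^N\frac{A_j(x_0)}{x-s_j}.
\end{equation}
For all $(g,n)\ne(0,0)$,
\begin{equation}\label{TR}
\boxed{\;U_n^{(g)}(x_0,\cdot\,;\xi)=-\sum_{i=1}^N\Res_{x\to s_i}K^t(x_0,x)\,\Rec_n^{(g)}(x,\cdot\,;\xi),\qquad W_{n+1}^{(g)}=\ell\big(U_n^{(g)}\big).\;}
\end{equation}
\end{enumerate}
\end{theorem}

\noindent A few comments on the statement.

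$\bullet$ The three parts are proved in Sections \ref{secloop}, \ref{secbethe} and \ref{secrec}. Parts 2 and 3 hold for any solution of the loop equations of the form described above.

$\bullet$ The condition $\det J\neq0$ is not an extra assumption. It is equivalent to the invertibility of the block matrix $\mathcal M$ that is inverted in \cite[\S7.5]{BEMP}, and it is necessary for $K$ to exist (Remark \ref{sharp}).

$\bullet$ The recursion is printed in \cite[\S7.4]{BEMP} with the opposite overall sign. The linear system and the inversion formula of that paper give the sign in \eqref{TR}, which we check in Section \ref{secex}.

$\bullet$ The appendices are not used in the proof. Appendix \ref{appA} shows that for the integral itself (H2) follows from (H1), except for the distinctness of the roots. Appendix \ref{appB} recovers the Yang--Yang formulas of \cite{BEMP}.

\section{Loop equations}\label{secloop}

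Let $f_1,\dots,f_N$ be polynomials in $X$ and $Y$, and expand $\int\sum_i\partial_{x_i}(\rho f_iM_{ij})=0$ using \eqref{dunkl}. The terms with denominators $x_i-x_k$ combine into
\[
\beta\sum_{i\ne k}f_i\,\frac{M_{ij}+M_{kj}}{x_i-x_k}=\beta\sum_{i\ne k}M_{ij}\,\frac{f_i-f_k}{x_i-x_k}.
\]
Hence, for each $j$,
\begin{equation}\label{ibp}
\sum_i\Big\langle m_{ij}\Big(\frac h\beta\,\partial_{x_i}f_i+h\sum_{k\ne i}\frac{f_i-f_k}{x_i-x_k}+\big(y_j-V_1'(x_i)\big)f_i\Big)\Big\rangle=0 .
\end{equation}
The same identity holds with the roles of $X$ and $Y$ exchanged. When all its test functions equal one polynomial $f(X)$, it reads
\begin{equation}\label{ibpy}
\sum_j\big\langle m_{ij}\,\big(x_i-V_2'(y_j)\big)f(X)\big\rangle=0 .
\end{equation}

Write $\equiv$ for equality modulo polynomials in $x$. In \eqref{ibp} take $f_i=hFQ_j/(x-x_i)$, with $F$ a symmetric polynomial in $X$, and sum over $j$.
\begin{itemize}
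\item Differentiating $1/(x-x_i)$ gives $-\frac h\beta F\,\partial_x\su$.
\item The divided differences give $F\,(\sW\su+h\partial_x\su)$.
\item In the last term, $y_jQ_j=yQ_j-V_2'(y)+V_2'(y_j)$, and \eqref{ibpy} replaces $V_2'(y_j)$ by $x_i$. Since $p(x_i)/(x-x_i)\equiv p(x)/(x-x_i)$ for every polynomial $p$, this term contributes $F\big((y-V_1'(x))\su+(x-V_2'(y))\sW\big)$.
\end{itemize}
Adding the derivative of $F$, we obtain
\begin{equation}\label{master}
\Big\langle F\,\big(y-V_1'(x)+\sW(x)+\hbar\partial_x\big)\sU+g_s^2\sum_{i,j}\frac{m_{ij}Q_j}{x-x_i}\,\partial_{x_i}F\Big\rangle\equiv0 .
\end{equation}
Now take the formal series $F=\exp\big(g_s^{-2}\sum_a\tau_a\sW(\xi_a)\big)$. The second term inside the bracket becomes
\[
F\sum_a\tau_a\,h\sum_{i,j}\frac{m_{ij}Q_j}{(x-x_i)(\xi_a-x_i)^2}
=F\sum_a\tau_a\,\partial_{\xi_a}\frac{\sU(x,y)-\sU(\xi_a,y)}{x-\xi_a}.
\]
Divide \eqref{master} by $\langle F\rangle$ and extract the coefficient of $\tau_1\cdots\tau_n$. By the definition of cumulants, this coefficient is $U_n$ in $\langle F\sU\rangle/\langle F\rangle$. It is $g_s^2U_{n+1}(x,y;x,\xi)$ in the covariance of $\sW(x)$ and $\sU$ for the weight $F/\langle F\rangle$. We get the loop equations
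\begin{equation}\label{loop}
\boxed{\begin{aligned}
&\big(y-V_1'(x)+\hbar\partial_x\big)U_n(x,y;\xi)+\sum_{I\subset\xi}W_{|I|+1}(x,I)\,U_{n-|I|}(x,y;\xi\setminus I)\\
&\quad+g_s^2\,U_{n+1}(x,y;x,\xi)+\sum_{a=1}^n\partial_{\xi_a}\frac{U_{n-1}(x,y;\xi\setminus\xi_a)-U_{n-1}(\xi_a,y;\xi\setminus\xi_a)}{x-\xi_a}\equiv0 .
\end{aligned}}
\end{equation}
The polynomial hidden in the sign $\equiv$ is just the polynomial part of the left-hand side; this is the origin of the terms $P_n$ in \cite{BEMP}.

\section{Spectral curve and Bethe ansatz}\label{secbethe}

We shall use Euclidean division by $y-A$, where $A$ is a linear operator on a vector space. A polynomial $r(y)=\sum_ky^kr_k$ with coefficients in that space can be written in exactly one way as $(y-A)q(y)$ plus a constant vector, namely
\begin{equation}\label{div}
r(y)=(y-A)\sum_k\frac{y^k-A^k}{y-A}\,r_k+\sum_kA^kr_k .
\end{equation}

\subsection{The quantum spectral curve}

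For a $\cP$-valued function $f$ of $x$, put
\[
\cF(f)=\big(y-V_1'(x)+\ell(f)+h\partial_x\big)\big(x-V_2'(y)+f\big).
\]
Write $U_0^{(0)}=x-V_2'(y)+f_0$, so that $\ell(f_0)=h\psi'/\psi$. At $n=0$ and to leading order, \eqref{loop} says that $\cF(f_0)$ is a polynomial $E(x,y)=\sum_{k=0}^{d+1}y^kE_k(x)$. Multiplying by $\psi$ gives
\[
(y-D)\big(\psi\,U_0^{(0)}\big)=E\,\psi,\qquad D=V_1'(x)-h\partial_x .
\]
Compare this with \eqref{div} for $A=D$. The remainder must vanish:
\begin{equation}\label{curve}
\boxed{\;\sum_{k=0}^{d+1}\big(V_1'(x)-h\partial_x\big)^k\big(E_k(x)\,\psi(x)\big)=0 .\;}
\end{equation}
The quotient $\psi\,U_0^{(0)}$ is a polynomial, because $D$ preserves polynomials. So $f_0$ has only simple poles, and each of its residues $u_i\in\cP$ satisfies $\ell(u_i)=h$.

\subsection{The Bethe equations}

We compute $\cF$ on \emph{all} functions of this shape. Let $s_1,\dots,s_N$ be any distinct numbers, and let
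\[
f=\sum_i\frac{u_i(y)}{x-s_i}=e^t\frac1{x-S}\,u,\qquad u_i\in\cP,\quad \ell(u_i)=h .
\]
In $\cF(f)$ the double poles of $\ell(f)f$ and $h\partial_xf$ cancel. The residue at $s_i$ is
\[
\Big(y-V_1'(s_i)+\sum_{j\ne i}\frac h{s_i-s_j}\Big)u_i+h\Big(s_i-V_2'(y)+\sum_{j\ne i}\frac{u_j}{s_i-s_j}\Big),
\]
which is the $i$-th entry of
\begin{equation}\label{resvec}
(y-B)u-h\big(V_2'(y)-S\big)e .
\end{equation}
Change variables by $u=h\frac{V_2'(y)-V_2'(B)}{y-B}\,e+\eta$, and write $f=f_{s,\eta}$. The condition $\ell(u_i)=h$ says that $\eta(y)$ is an arbitrary vector of polynomials of degree at most $d-2$.

Let $\Pi$ denote the sum of the polar parts at the $s_i$. It is a Cauchy integral over small circles around the $s_i$, so it commutes with variations of the parameters. We have shown that
\begin{equation}\label{key}
\boxed{\;\Pi\,\cF(f_{s,\eta})=e^t\frac1{x-S}\Big((y-B)\,\eta-h\,b(s)\Big).\;}
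\end{equation}
By uniqueness in \eqref{div}, this vanishes exactly when $\eta=0$ and $b(s)=0$. For $f_0$ we conclude that
\begin{equation}\label{bethe}
(V_2'(B)-S)e=0,\qquad e^t(V_1'(S)-B)=0,\qquad [S,B]=h(\Id-ee^t),
\end{equation}
where the last two equations restate the definition of $B$, and that
\begin{equation}\label{U00}
U_0^{(0)}=x-V_2'(y)+h\,e^t\frac1{x-S}\,\frac{V_2'(y)-V_2'(B)}{y-B}\,e .
\end{equation}
The polynomial part of $\cF(f_0)$ then gives the curve explicitly:
\[
E=(V_1'(x)-y)(V_2'(y)-x)+T+h-h\,e^t\,\frac{V_1'(x)-V_1'(S)}{x-S}\,\frac{V_2'(y)-V_2'(B)}{y-B}\,e .
\]

\section{The topological recursion}\label{secrec}

\subsection{Higher loop equations}

Let $\cR$ be the space of $\cP$-valued rational functions of $x$ that vanish at infinity and have poles only at the $s_i$. Let $\cR_m$ be the subspace with poles of order at most $m$; its dimension is $Ndm$. Put $\bar L=\Pi L$. Since $\cD$ has only simple poles, $\bar L$ maps $\cR_m$ to $\cR_{m+1}$.

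Fix $(g,n)\ne(0,0)$ and points $\xi_a$ different from the $s_i$, so that $U_n^{(g)}\in\cR$. Take the coefficient of $g_s^{2g}$ in \eqref{loop}. The terms containing $U_n^{(g)}$ or $W_{n+1}^{(g)}$ add up to $LU_n^{(g)}$. The others add up to $\Rec_n^{(g)}$, up to a function regular at the $s_i$. Therefore
\begin{equation}\label{linear}
\bar L\,U_n^{(g)}=-\Pi\,\Rec_n^{(g)} .
\end{equation}
All we need is a left inverse of $\bar L$.

\subsection{Inversion of the linear system}

The operator $L$ is the derivative of $\cF$ at $f_0$. Let $\delta f\in\cR_2$ be the first variation of $f_{s,\eta}$ at the Bethe solution, in the direction $(\delta s,\delta\eta)$. Differentiate \eqref{key} at that point, where $\eta$ and $b$ vanish:
\begin{equation}\label{dkey}
\boxed{\;\bar L\,\delta f=e^t\frac1{x-S}\Big((y-B)\,\delta\eta-hJ\,\delta s\Big).\;}
\end{equation}
Introduce the following subspace of $\cR_3$, of dimension $Nd$:
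\[
\cC=\Big\{\sum_i\frac{c_i(y)}{(x-s_i)^2}+\sum_i\frac{\gamma_i\,y^{d-1}}{(x-s_i)^3}\ :\ c_i\in\ker\ell,\ \gamma_i\in\CC\Big\}.
\]

\begin{lemma}\label{lem}
If $\det J\ne0$, every $v\in\cR$ can be written in exactly one way as $v=\bar Lf+c$, with $f\in\cR$ and $c\in\cC$.
\end{lemma}

\begin{proof}
\emph{Simple poles.} By \eqref{div} and the invertibility of $J$, the bracket in \eqref{dkey} takes every value in $\cP^N$. Hence $\cR_1\subset\bar L\cR_2$.

\emph{Higher poles.} For $a\in\cP$ and $m\ge1$, the definition \eqref{defL} gives
\[
\bar L\,\frac a{(x-s_i)^m}=\frac{\sigma_m(a)}{(x-s_i)^{m+1}}\mod\cR_m,\qquad \sigma_m(a)=h(1-m)\,a+\ell(a)\,u_i .
\]
Since $\ell(u_i)=h$, we have $\cP=\ker\ell\oplus\CC u_i$. The map $\sigma_m$ is multiplication by $h(1-m)$ on the first summand and by $h(2-m)$ on the second. So its image is $\cP$ for $m\ge3$, $\ker\ell$ for $m=2$, and $\CC u_i$ for $m=1$. In the last two cases $\cC$ supplies a complement. Thus $\cR_{m+1}\subset\bar L\cR_m+\cC+\cR_m$ for all $m\ge1$.

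\emph{Dimensions.} Lowering the poles one order at a time, we see that for every $m\ge2$ the map
\[
\cR_m\oplus\cC\longrightarrow\cR_{m+1},\qquad(f,c)\longmapsto\bar Lf+c,
\]
is onto. Both spaces have dimension $Nd(m+1)$, so the map is bijective.
\end{proof}

We write $\Lambda v=f$. Then $\Lambda\bar L=\Id$, and the proof is a finite algorithm for computing $\Lambda$.

\subsection{The kernel $K$ and the recursion}

Define $K$ near each $s_i$ as the generating series of $\Lambda$:
\begin{equation}\label{defK}
\boxed{\;K^t(x_0,x)\,a=\sum_{m\ge0}(x-s_i)^m\,\Big(\Lambda\,\frac a{(\,\cdot-s_i)^{m+1}}\Big)(x_0),\qquad a\in\cP .\;}
\end{equation}
For the moment this is a formal series, with coefficients rational in $x_0$. By construction, for every $\cP$-valued $v$ meromorphic near the $s_i$,
\begin{equation}\label{pairing}
\sum_i\Res_{x\to s_i}K^t(x_0,x)\,v(x)=(\Lambda\Pi v)(x_0).
\end{equation}
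Applying $\Lambda$ to \eqref{linear} now gives the recursion \eqref{TR}.

\subsection{The kernel $G$ and analyticity}\label{secG}

At $s_i$, the formal Laurent series $G_i=(\cD^t-h\partial_x)K$ has at most a simple pole. Call its residue $A_i(x_0)$, and define $G$ by the right-hand side of \eqref{ode}. We must show that $G_i=G$.

Let $f\in\cR$. Integration by parts and \eqref{pairing} give
\begin{equation}\label{parts}
\sum_i\Res_{x\to s_i}G_i^t\,f=\sum_i\Res_{x\to s_i}K^t\,Lf=(\Lambda\bar Lf)(x_0)=f(x_0).
\end{equation}
On the other hand, $G^tf=O(x^{-2})$ at infinity, and its residue at $x_0$ is $-f(x_0)$. Hence
\begin{equation}\label{contour}
\sum_i\Res_{x\to s_i}G^t\,f=f(x_0).
\end{equation}
The series $G_i-G$ has no pole at $s_i$. Subtracting \eqref{contour} from \eqref{parts} with $f=a/(x-s_i)^{m+1}$ shows that its $m$-th Taylor coefficient vanishes, for every $m\geq0$. So \eqref{ode} holds as an identity of formal series.

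It remains to see that \eqref{defK} converges. We use a classical fact on singularities of the first kind \cite[Ch.~4, Thm.~3.1]{CL}: if the matrix $A(z)$ is holomorphic at $0$, every formal power series solution of $z\,k'=A(z)k$ converges near $0$. The same holds with a holomorphic inhomogeneous term, by appending to $k$ a component equal to $1$. Since $\cD$ and $G$ have at most simple poles at $s_i$, this applies to each column of \eqref{ode}, with $z=x-s_i$. Theorem \ref{main} is proved. \qed

\begin{remark}[Normalization of $K$]
The condition $\Lambda\cC=0$ means $K'_{p,q}(x_0,s_i)=0$ for $p<d-1$ and $K''_{d-1,q}(x_0,s_i)=0$, where primes are derivatives in $x$ and indices start at $0$. This is the normalization of \cite[App.~B.3]{BEMP}.

Prescribing $\Lambda$ arbitrarily on $\cC$ does not affect the proof. It does not change $G$ either, since $A_i$ depends only on the restriction of $\Lambda$ to $\cR_1\subset\bar L\cR$. This leaves $d$ free parameters in each column of $K$ at each root, which is the dimension of the space of local solutions. So \emph{every} solution of \eqref{ode} is analytic at the $s_i$. In particular, one may use in \eqref{TR} a single solution, defined on the plane cut along a half-line from $x_0$ that avoids the roots.
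\end{remark}

\begin{remark}[The condition $\det J\ne0$]\label{sharp}
The matrix $\mathcal M$ of \cite[\S7.5]{BEMP} is, block by block, the transposed Jacobian of the coefficients of \eqref{resvec}, with respect to $s$ and the coefficients of $1,\dots,y^{d-2}$ in $u$. By \eqref{dkey} and \eqref{div}, it is invertible if and only if $J$ is.

Suppose $J\delta s=0$ with $\delta s\ne0$, and take $\delta\eta=0$. Then $\delta f\ne0$ and $\bar L\delta f=0$. A solution of \eqref{ode} analytic at the roots would give $\delta f(x_0)=\sum_i\Res K^tL\,\delta f=0$, by \eqref{contour} and integration by parts. So for generic $x_0$ there is no kernel.
\end{remark}

\subsection{Example}\label{secex}

On simple poles $\Lambda$ is explicit. For $r=\sum_py^pr_p\in\cP^N$, equations \eqref{dkey} and \eqref{div} give $\Lambda\big(e^t(x-S)^{-1}r\big)=\delta f$ with
\[
\delta s=-\frac1h\,J^{-1}\sum_pB^pr_p,\qquad \delta\eta=\sum_p\frac{y^p-B^p}{y-B}\,r_p .
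\]
This determines $K(x_0,s_i)$, and hence $G$. For instance, $\ell(\delta f)=h\sum_j\delta s_j/(x-s_j)^2$ gives
\[
K_{p,d-1}(x_0,s_i)=-\tilde t\,\sum_j\frac{(J^{-1}B^p)_{ji}}{(x_0-s_j)^2}.
\]

Take $N=1$. Then $B=\tilde s:=V_1'(s)$, $J=V_1''(s)V_2''(\tilde s)-1$ and $u(\tilde s)=hV_2''(\tilde s)$. Since $\Pi\,\Rec_1^{(0)}=u(y)/\big((x-s)(\xi-s)^2\big)$, the recursion gives
\[
W_2^{(0)}(x,\xi)=\frac{V_2''(\tilde s)}{V_1''(s)V_2''(\tilde s)-1}\;\frac h{(x-s)^2(\xi-s)^2}.
\]
The first factor is the $(1,1)$ entry of the inverse Hessian of $V_1(x)+V_2(y)-xy$. This agrees, sign included, with the Gaussian approximation of the double integral.

\section{Conclusion}

The Bethe equations, the existence of the kernel and the recursion all come from the identity \eqref{key} and its derivative. The compatibility of the equations for $K$, checked by computation in \cite{BEMP}, is automatic once $K$ is defined from a left inverse. The argument also shows that the Taylor series of $K$ converge, and that non-degeneracy of the Bethe roots is exactly the condition for $K$ to exist.

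As in \cite{BEMP}, the existence of the expansion (H1) is assumed. We have not discussed the free energies; in particular we make no claim about the formula for $f_1$ conjectured there.

\appendix

\section{The Bethe ansatz follows from the expansion}\label{appA}

Assume only (H1), for the correlators of the integral. Put $p_k=\tr X^k$, so that $\langle p_k\rangle=\bar p_k+O(g_s^2)$. Let $s_1,\dots,s_N$ be the numbers with power sums $\bar p_1,\dots,\bar p_N$, and let $\psi=\prod_i(x-s_i)$. The symmetric polynomials vanishing at $s$ form an ideal $\mathfrak m$, generated by the $p_k-\bar p_k$ with $1\le k\le N$.

Let $q$ be either $1$ or a coefficient of $\sU$. Expand in cumulants the expectation of $q$ times a product of these generators. By (H1), a block containing $l$ generators is $O(g_s^l)$. Hence
\begin{equation}\label{small}
\langle qF\rangle=O(g_s^r)\qquad\text{for }F\in\mathfrak m^r,\ r\ge0 .
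\end{equation}
In particular $\langle F\rangle\to F(s)$ for every symmetric polynomial $F$, so $W_1^{(0)}=h\psi'/\psi$.

Let $\chi(x)=\det(x-X)$. Since $\chi\,\sU$ is a polynomial in $x$, we have $\psi^r\sU\equiv(\psi-\chi)^r\sU$. The coefficients of $(\psi-\chi)^r$ lie in $\mathfrak m^r$. Now $g_s^{2n}U_n$ is a sum of products of moments, with exactly one factor of each product containing $\sU$. By \eqref{small}, the coefficients of the negative powers of $x$ in $\psi(x)^rU_n$ are therefore $O(g_s^{r-2n})$. So $\psi(x)^rU_n^{(g)}$ has no negative powers of $x$ once $r>2g+2n$.

The same argument applies to each $\xi_a$, with $\sW(\xi_a)$ in place of $\sU$. Thus $\psi(x)^r\prod_a\psi(\xi_a)^r\,U_n^{(g)}$ is a polynomial. This is (H2), apart from the distinctness of the roots.

\section{Yang--Yang action and leading correlators}\label{appB}

For completeness we recover the variational formulas of \cite[\S6.6--6.7]{BEMP}, by essentially the same method. For $S,\tilde S$ diagonal with simple spectra, $A$ invertible and $v\in\CC^N$, let
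\[
\cS=\tr\big(V_1(S)+V_2(\tilde S)-SA\tilde SA^{-1}\big)-h\ln\frac{\Delta(S)\Delta(\tilde S)}{\det A}-h\,v^t(Ae-e).
\]
Put $C=A\tilde SA^{-1}$ and $\tilde C=A^{-1}SA$. Stationarity in $v$, $A$ and $S$ reads
\[
Ae=e,\qquad[S,C]=h(ev^t-\Id),\qquad C_{ii}=B_{ii},
\]
that is, $Ae=e$, $v=e$ and $C=B^t$. Conjugating the commutator by $A$ gives $e^tA=e^t$ and $\tilde C_{ij}=h/(\tilde s_j-\tilde s_i)$ for $i\ne j$. Stationarity in $\tilde S$ then reads $e^t\tilde C=e^tV_2'(\tilde S)$, which is $b(s)=0$. So critical points solve the Bethe equations.

Conversely, let $b(s)=0$ and suppose $B^t=A\tilde SA^{-1}$ is diagonalizable. The diagonal entries of the conjugated commutator give $(A^{-1}e)_j(e^tA)_j=1$, so we can rescale the columns of $A$ to get $Ae=e$. The off-diagonal entries then show that the $\tilde s_j$ are distinct, and we have a critical point.

Assume $\det J\neq0$, and that the Hessian $\cH$ of $\cS$ at this point is invertible. Replace $V_1(x)$ by $V_1(x)-\sum_a\tau_a/(\xi_a-x)$. This subtracts $\sum_a\tau_a\phi_a$ from $\cS$, where $\phi_a=\tr(\xi_a-S)^{-1}$. The critical point deforms, and gives a solution $s(\tau)$ of the deformed Bethe equations.

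Identity \eqref{key} needs only that $V_1$ be holomorphic near the roots. Hence the coefficients of $\tau_1\cdots\tau_n$ in $f_{s(\tau),0}$ satisfy \eqref{linear} with $g=0$. Since $\bar L$ is injective, they are the $U_n^{(0)}$ for $n\ge1$, and
\[
W_{n+1}^{(0)}(\xi_0,\dots,\xi_n)=h\,\partial_{\tau_1}\cdots\partial_{\tau_n}\,\phi_0\big(s(\tau)\big)\Big|_{\tau=0}.
\]
Differentiate $\nabla\cS=\sum_a\tau_a\nabla\phi_a$ once and twice. With $r_a=\cH^{-1}\nabla\phi_a$, we obtain
\begin{align*}
W_2^{(0)}(\xi_0,\xi_1)&=h\sum_{i,j=1}^N\frac{(\cH^{-1})_{s_is_j}}{(\xi_0-s_i)^2(\xi_1-s_j)^2},\\
W_3^{(0)}(\xi_0,\xi_1,\xi_2)&=h\Big(\phi_0''(r_1,r_2)+\phi_1''(r_0,r_2)+\phi_2''(r_0,r_1)-\cS'''(r_0,r_1,r_2)\Big).
\end{align*}

\end{document}
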